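# A short proof that Higman's group has decidable conjugacy problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker proved that Higman's group has decidable conjugacy problem by studying fixed points of finite state transducers. We replace that argument by one inequality that counts letters. The inequality bounds the conjugator between two cyclically reduced words linearly in their lengths, so a finite search suffices. The proof assumes only textbook facts about amalgams and HNN extensions.

## 1. Introduction

Write $x^y=y^{-1}xy$. Higman's group [4] is
$$H=\langle a,b,c,d\mid b^a=b^2,\ c^b=c^2,\ d^c=d^2,\ a^d=a^2\rangle .$$
We give a new proof of the following theorem.

**Theorem 1 (Baker [1]).** *The conjugacy problem in $H$ is decidable.*

**Previous work.** Higman showed that $H=A*_CB$, where $A=\langle a,b,c\rangle$, $B=\langle c,d,a\rangle$, and $C=\langle a,c\rangle$ is free of rank two. Diekert, Laun and Ushakov [2] solved the word problem of $H$ in polynomial time. To my knowledge, Baker's is the only previous proof of Theorem 1.

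The difficulty is to decide whether a cyclic system
$$g_iz_i=z_{i-1}h_i\quad(1\le i\le n),\qquad z_n=z_0, \tag{1}$$
has a solution with all $z_i\in C$. Here $n\ge2$ is even, the $g_i$ lie alternately in $A\setminus C$ and $B\setminus C$, and $h_i$ lies in the same factor as $g_i$.

Baker normalizes the coefficients within their double cosets and describes the solutions of a single equation in three separate cases. He encodes these solution sets by transducers and analyses how the cases can follow one another. He then applies a regularity theorem, which he proves, for fixed points of transducers. For elements conjugate into a factor, he also solves the conjugacy problem in $A$.

**What is new.** We bound the solutions of (1) without describing them. Elements of $C$ are always written as freely reduced words in $a,c$, and $|w|$ is the length of a word $w$.

**Theorem 2.** *Write the coefficients of (1) as words in $a,b,c$ or in $c,d,a$, according to their factor. Then every solution in $C$ satisfies*
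$$\sum_{i=1}^n|z_i|\le 25\sum_{i=1}^n\bigl(|g_i|+|h_i|\bigr).$$

The idea is that, up to an error controlled by the coefficients, the equations in $A$ force the unknowns to contain at most $4/5$ as many $a$'s as $c$'s. The equations in $B$ force the same with $a$ and $c$ exchanged. Adding the two inequalities gives the bound. The proof of Theorem 1 then needs no automata, no normalization of double cosets, no classification of solution sets, and no separate solution of the conjugacy problem in $A$.

The reduction to (1) and the use of the cyclic symmetry of $H$ follow [1]. Step 2 of Lemma 4 extends Baker's calculation for the case where the coefficients are odd powers of $b$. In that case he also plays the growth of $a$ and $c$ against each other, to bound the number of states of his transducers. Baker's separate theorem on generic-case running time is not treated here.

## 2. Preliminaries

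### Amalgams

We use the normal form and conjugacy theorems for an amalgam $X*_ZY$ [5, Theorems 4.4 and 4.6]. Call a product $g_1\cdots g_n$ *alternating* if $n\ge2$ is even and its terms lie alternately in $X\setminus Z$ and $Y\setminus Z$, starting in either.

- **(N)** Fix representatives for the left cosets of $Z$ in $X$ and in $Y$, with $1$ representing $Z$. Every element is uniquely $u_1\cdots u_kz$, where $k\ge0$, $z\in Z$, and the $u_i$ are nontrivial representatives taken alternately from the two factors.
- **(C1)** An alternating product is not conjugate into $X$ or $Y$.
- **(C2)** Alternating products $g_1\cdots g_n$ and $h_1\cdots h_{n'}$ are conjugate if and only if $n=n'$ and, after a cyclic permutation of the $h_i$, system (1) has a solution in $Z$.
- **(C3)** Conjugate elements $x,y\in X\cup Y$ are joined by a chain $x=x_0,x_1,\dots,x_k=y$ whose intermediate terms lie in $Z$, and in which any two consecutive terms lie in a common factor and are conjugate there.

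Statement (C2) is usually phrased with one conjugator $z_0\in Z$. Given such a conjugator, the elements $z_i=(g_1\cdots g_i)^{-1}z_0h_1\cdots h_i$ lie in $Z$ by (N), and they solve (1).

### The structure of $H$

In the Baumslag–Solitar group $\langle s,t\mid t^s=t^2\rangle\cong\mathbb Z[1/2]\rtimes\mathbb Z$, every element is uniquely $s^mt^r$ with $m\in\mathbb Z$ and $r\in\mathbb Z[1/2]$. One computes using the rule
$$t^rs^m=s^mt^{2^mr}. \tag{2}$$

Put $(a_0,a_1,a_2,a_3)=(a,b,c,d)$, with indices modulo $4$. Let $G_i$ be the copy of this group with $(s,t)=(a_i,a_{i+1})$. Define
$$A=G_0*_{\langle b\rangle}G_1,\qquad B=G_2*_{\langle d\rangle}G_3 .$$
The next lemma is known [2, 4]. We include the proof.

**Lemma 3.** *The subgroup $C=\langle a,c\rangle$ of $A$ is free on $a,c$, and $C\cap G_0=\langle a\rangle$, $C\cap G_1=\langle c\rangle$. The word problem of $A$ is decidable. One can decide whether a word in $a,b,c$ represents an element of $C$, and if so rewrite it in $a,c$.*

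*Proof.* As left coset representatives of $\langle b\rangle$, take the elements $a^mb^r$ with $0\le r<1$ in $G_0$, and the elements $c^r$ in $G_1$. The normal form (N) of a word can be computed from left to right, since appending a letter requires only a calculation with (2) at the right-hand end. A reduced word in $a,c$, split into maximal powers, is already a normal form. All the assertions follow from uniqueness of normal forms. ∎

The isomorphism $A\to B$ given by $(a,b,c)\mapsto(c,d,a)$ yields the corresponding statements for $B$. Comparing presentations shows that $H=A*_CB$. In particular $A\cap B=C$, so
$$G_0\cap B=G_3\cap A=\langle a\rangle,\qquad G_1\cap B=G_2\cap A=\langle c\rangle . \tag{3}$$
It follows that, for all $i$,
$$G_{i-1}\cap G_i=\langle a_i\rangle,\qquad G_i\cap G_{i+2}=1. \tag{4}$$

## 3. The counting inequality

Let $|w|_a$ be the number of letters $a^{\pm1}$ in a word $w$, and define $|w|_c$ likewise.

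**Lemma 4.** *Let $g,h$ be words in $a,b,c$, with $g\notin C$. If $z,z'\in C$ satisfy $gz'=zh$ in $A$, then*
$$|z|_a+|z'|_a\le\tfrac45\bigl(|z|_c+|z'|_c\bigr)+5\bigl(|g|+|h|\bigr).$$

*Proof.* **Step 1: matching the $a$-letters.** The group $A$ is an HNN extension of $G_1$ with stable letter $a$ and relation $a^{-1}ba=b^2$. Its Bass–Serre tree [6, §I.5] has vertices $vG_1$, for $v\in A$, and an edge $v\langle b\rangle$ from $vG_1$ to $vaG_1$.

A word read from an element of $A$ traces a path in this tree, with one edge for each letter $a^{\pm1}$. A reduced word in $a,c$ traces a geodesic, since backtracking at a subword $a^{\pm1}c^la^{\mp1}$ would require $c^l\in\langle b\rangle$, hence $l=0$.

Consider the geodesics traced by $z$ from $1$ and by $z'$ from $g$. Suppose they cross no common edge in the same direction. The closed path $gz'h^{-1}z^{-1}$ crosses each edge equally often in both directions, so each crossing by $z'$ or $z^{-1}$ is cancelled by a separate crossing by $g$ or $h^{-1}$. Then $|z|_a+|z'|_a\le|g|+|h|$, and we are done.

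Otherwise the geodesics intersect in a nontrivial segment, which they traverse in the same direction. Split the words as
$$z=pwq,\qquad z'=p'w'q',$$
where $w$ and $w'$ trace this segment, and each begins and ends with a letter $a^{\pm1}$. The paths of $p$ and $p'$ meet only at their common endpoint, so together they form the geodesic between $G_1$ and $gG_1$. Likewise, those of $q$ and $q'$ form the geodesic between $zG_1$ and $zhG_1$. Hence
$$|p|_a+|p'|_a\le|g|,\qquad |q|_a+|q'|_a\le|h|. \tag{5}$$

**Step 2: comparing $w$ and $w'$.** The $a$-letters of $w$ and $w'$ are matched in order. Matched letters have the same sign and cross the same edge. Let $u,u'$ be the prefixes of $z,z'$ that both end just before, or both end just after, a pair of matched letters. Since edges are cosets of $\langle b\rangle$, and $a^{-1}ba=b^2$, we have
$$u^{-1}gu'=b^j\quad\text{for some }j\in\mathbb Z .$$
Moreover $j\ne0$, because $u,u'\in C$ and $g\notin C$.

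Passing a matched pair of letters $a^{\pm1}$ multiplies $j$ by $2^{\pm1}$. Between one matched pair and the next we read some $c^l$ in $w$ and some $c^{l'}$ in $w'$. This replaces $b^j$ by
$$c^{-l}b^jc^{l'}=b^jc^{\,l'-2^jl}.$$
The result is again a power of $b$, so $j$ is unchanged and $l'=2^jl$. In particular, $l=0$ if and only if $l'=0$. Collecting letters into maximal powers gives
$$w=a^{k_1}c^{l_1}a^{k_2}\cdots c^{l_{m-1}}a^{k_m},\qquad
w'=a^{k_1}c^{l'_1}a^{k_2}\cdots c^{l'_{m-1}}a^{k_m},$$
with $m\ge1$ and all exponents nonzero. It also gives nonzero integers $j_0,\dots,j_m$ such that
$$j_i=2^{k_i}j_{i-1}\quad(0<i\le m),\qquad l_i'=2^{j_i}l_i\quad(0<i<m),$$
$$b^{j_0}=p^{-1}gp',\qquad b^{j_m}=qh(q')^{-1}.$$

**Step 3: counting.** Let $2^{e_i}$ be the largest power of $2$ dividing $j_i$. Then $e_i\ge0$ and $k_i=e_i-e_{i-1}$, so
$$|k_i|\le e_{i-1}+e_i. \tag{6}$$

For $0<i<m$, one of the nonzero integers $l_i,l_i'$ is $2^{|j_i|}$ times the other. Since $|j_i|\ge2^{e_i}\ge2e_i$, we get
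$$|l_i|+|l_i'|\ge1+4^{e_i}\ge5e_i. \tag{7}$$

To bound $e_0$, apply the retraction $A\to G_0$ that kills $c$ to the equation $b^{j_0}=p^{-1}gp'$. By (5), this expresses $b^{j_0}$ as a word of length at most $2|g|$ in $a,b$. A word of length $\ell$ in $a,b$ equals $a^kb^r$ with $|r|\le2^\ell$, because appending a letter multiplies $r$ by $2^{\pm1}$ or adds $\pm1$ to it. Thus $|j_0|\le2^{2|g|}$. The same argument applies to $j_m$, so
$$e_0\le2|g|,\qquad e_m\le2|h|. \tag{8}$$

Combining (5)–(8),
$$\begin{aligned}
|z|_a+|z'|_a&\le|g|+|h|+2\sum_{i=1}^m|k_i|\\
&\le|g|+|h|+2e_0+2e_m+4\sum_{0<i<m}e_i\\
&\le5\bigl(|g|+|h|\bigr)+\tfrac45\bigl(|z|_c+|z'|_c\bigr).\qquad∎
\end{aligned}$$

**Proof of Theorem 2.** Put
$$\alpha=\sum_{i=1}^n|z_i|_a,\qquad\gamma=\sum_{i=1}^n|z_i|_c .$$
Let $N_A$ be the sum of $|g_i|+|h_i|$ over those $i$ with $g_i\in A$, and define $N_B$ likewise.

The factors alternate cyclically, so each unknown occurs exactly once among the equations in $A$ and exactly once among those in $B$. Summing Lemma 4 over the equations in $A$ gives
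$$\alpha\le\tfrac45\gamma+5N_A .$$
The isomorphism $A\to B$ exchanges $a$ and $c$, so the equations in $B$ give
$$\gamma\le\tfrac45\alpha+5N_B .$$
Adding these yields $\alpha+\gamma\le25(N_A+N_B)$. ∎

## 4. Elements of the four Baumslag–Solitar subgroups

Let $V=G_0\cup G_1\cup G_2\cup G_3$. A *move* replaces an element of some $G_i$ by a $G_i$-conjugate.

**Lemma 5.** *Two elements of $V$ that are conjugate in $H$ are joined by a sequence of moves.*

*Proof.* By (3), $V\cap A=G_0\cup G_1$ and $V\cap B=G_2\cup G_3$. Take a chain as in (C3) for $H=A*_CB$. Since $C$ lies in both factors, we may replace each intermediate term by a $C$-conjugate. So assume that each is a power of $a$, a power of $c$, or a word $a^{k_1}c^{l_1}\cdots a^{k_m}c^{l_m}$ with $m\ge1$ and nonzero exponents.

A word of the last kind is alternating in both $A=G_0*_{\langle b\rangle}G_1$ and $B=G_2*_{\langle d\rangle}G_3$. By (C1), it cannot be adjacent in the chain to an element of $V$. The chain starts in $V$, so it stays in $V$. Now apply (C3), in $A$ or in $B$, to each pair of consecutive terms. ∎

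**Lemma 6.** *Given $x\in G_i$ and $y\in G_j$, one can decide whether they are conjugate in $H$.*

*Proof.* We first recall the standard conjugacy test in $G_i$ (compare [3]). By (2), conjugating $s^mt^r$ by $s^kt^q$ gives $s^mt^{2^kr+(1-2^m)q}$. Hence $s^mt^r$ and $s^{m'}t^{r'}$ are conjugate in $G_i$ if and only if
$$m'=m\quad\text{and}\quad r'\in2^kr+(2^m-1)\mathbb Z[1/2]\ \text{ for some }k\in\mathbb Z. \tag{9}$$
For $m=0$, the second condition says $r'=2^kr$. For $m\neq0$, it is a congruence modulo $2^{|m|}-1$, and only $0\le k<|m|$ need be tried. So (9) is decidable.

Call an integer power of $a$, $b$, $c$ or $d$ *pure*. By (4), the pure elements of $G_i$ are the integer powers of $s$ and $t$, and no other element of $G_i$ lies in a second one of the four groups. So a sequence of moves can change groups only at a pure element.

We can decide whether $s^mt^r$ has a pure $G_i$-conjugate, and find one if so. For $m=0$, multiply $r$ by a power of $2$ to make it an integer. For $m\ne0$, test the only candidate, $s^m$, by (9).

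Suppose $x$ has no pure $G_i$-conjugate. By Lemma 5, $x$ and $y$ are then conjugate in $H$ if and only if $i=j$ and they are conjugate in $G_i$. The same holds if $y$ has no pure $G_j$-conjugate.

Otherwise we may assume $x=a_\mu^m$ and $y=a_\nu^{m'}$. The identity is conjugate only to itself, so let $m,m'\ne0$. By (9), two nontrivial pure elements that are conjugate in one of the four groups are powers of the same generator, and the ratio of their exponents is a power of $2$. By Lemma 5, conjugacy of $x$ and $y$ therefore forces $\mu=\nu$ and $m'=2^km$ for some $k\in\mathbb Z$. Conversely, if these conditions hold, then $a_{\mu-1}^k$ conjugates $x$ to $y$. ∎

## 5. Proof of Theorem 1

Call an element of $H$ *hyperbolic* if it is conjugate to an alternating product in $A*_CB$.

Given a word, regard it as a cyclic sequence of blocks, each written in the generators of $A$ or of $B$. While more than one block remains, merge neighbouring blocks from the same factor, and use Lemma 3 to absorb any block lying in $C$ into a neighbour. Each operation lowers the number of blocks. When none applies, we have a conjugate that is alternating or lies in $A\cup B$. By (C1), this *cyclic reduction* decides whether the word is hyperbolic.

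Let $\psi$ be the automorphism $a_i\mapsto a_{i+1}$ of $H$. Given words $x,y$, cyclically reduce $x$, $y$, $\psi(x)$ and $\psi(y)$.

**Case 1: $x$ or $y$ is hyperbolic.** By (C1) and (C2), they are not conjugate unless both reduce to alternating products $g_1\cdots g_n$ and $h_1\cdots h_n$ with the same number of terms. If they do, consider each cyclic permutation of the $h_i$ that puts $h_1$ in the same factor as $g_1$. Theorem 2 leaves an explicit finite list of candidate solutions of (1). Test them using the word problems of $A$ and $B$. By (C2), this decides conjugacy.

**Case 2: $\psi(x)$ or $\psi(y)$ is hyperbolic.** Apply Case 1 to $\psi(x)$ and $\psi(y)$, which are conjugate exactly when $x$ and $y$ are.

**Case 3: none of the four is hyperbolic.** We have found a conjugate of $x$ in $A$ or in $B$. Cyclically reduce it in $G_0*_{\langle b\rangle}G_1$ or in $G_2*_{\langle d\rangle}G_3$, respectively. This is effective by (2).

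The result cannot be alternating. Indeed, by (3),
$$\psi(G_0\setminus\langle b\rangle)=G_1\setminus\langle c\rangle\subseteq A\setminus C,\qquad
\psi(G_1\setminus\langle b\rangle)=G_2\setminus\langle c\rangle\subseteq B\setminus C,$$
$$\psi(G_2\setminus\langle d\rangle)=G_3\setminus\langle a\rangle\subseteq B\setminus C,\qquad
\psi(G_3\setminus\langle d\rangle)=G_0\setminus\langle a\rangle\subseteq A\setminus C,$$
so an alternating result would make $\psi(x)$ hyperbolic. We therefore obtain a conjugate of $x$ in some $G_i$, and likewise a conjugate of $y$ in some $G_j$. Lemma 6 decides whether they are conjugate. ∎

## 6. Remarks

1. For alternating products $x,y$ in $A*_CB$, at most one $z\in C$ satisfies $x^z=y$. The set of such $z$ is finite by Theorem 2. If nonempty, it is a coset of a subgroup of the torsion-free group $C$, so it is a single point. Thus the language whose emptiness is tested by the final automaton in [1] has at most one word.

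2. Theorem 2 is linear in the lengths of the cyclically reduced words. These can be much longer than the input words, so we do not claim a linear bound on conjugator length in $H$, or a polynomial running time.

## References

[1] O. Baker, *The conjugacy problem for Higman's group*, arXiv:1902.06037 (2019).

[2] V. Diekert, J. Laun and A. Ushakov, *Efficient algorithms for highly compressed data: the word problem in Higman's group is in P*, Internat. J. Algebra Comput. 22 (2012).

[3] V. Diekert, A. G. Myasnikov and A. Weiß, *Conjugacy in Baumslag's group, generic case complexity, and division in power circuits*, Algorithmica 76 (2016); arXiv:1309.5314.

[4] G. Higman, *A finitely generated infinite simple group*, J. London Math. Soc. 26 (1951), 61–64.

[5] W. Magnus, A. Karrass and D. Solitar, *Combinatorial Group Theory*, Interscience, 1966.

[6] J.-P. Serre, *Trees*, Springer, 1980.
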